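\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\title[Characterization of the generalized Flow-Box property]{A necessary and sufficient condition for the generalized Flow-Box property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva and Panazzolo gave a sufficient condition for an analytic sub-variety $X$ to be a section of a singular foliation, in the sense of their generalized Flow-Box property. We give a necessary and sufficient one: the property holds exactly when local modifications along invariant centers reduce it to finitely many classical flow-boxes. The result is valid over $\R$ and $\CC$, for any leaf dimension and any singularities of $X$.

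For non-singular quasi-transverse $X$ we also give a first-order sufficient condition, which holds outside codimension two, and we determine all the dimensions in which quasi-transversality alone suffices. Finally, we show that the general form of Mattei's question on local slices has a negative answer for every linear algebraic group of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
A sub-manifold transverse to a regular foliation meets each small plaque at most once. In \cite{BP}, Belotto da Silva and Panazzolo turned this consequence of the Flow-Box Theorem into a definition which makes sense for singular foliations and singular sub-varieties, and found sufficient conditions for it. The purpose of this paper is to characterize their property.

Throughout, $M$ is an analytic manifold over $\K=\R$ or $\CC$, $X\subset M$ is a closed analytic subset, and $\theta$ is a coherent sheaf of vector-fields on $M$ which is closed under the Lie bracket. We write $L_q\subset T_qM$ for the subspace spanned by $\theta$ at $q$. Given local generators $\partial_1,\ldots,\partial_d$ of $\theta$, put
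\[
\partial_u=\sum_i u_i\partial_i\quad(u\in\K^d),\qquad
\|v\|_g=\min\{|u|;\ \partial_u(q)=v\}\quad(v\in L_q),
\]
and $\|v\|_g=\infty$ if $v\notin L_q$. The ball $B_\eta(q)$ consists of the points which can be joined to $q$, inside the domain of the generators, by an absolutely continuous curve of $g$-length less than $\eta$.

\begin{definition}[{\cite[Definitions 1.8 and 1.10]{BP}}]
The triple $(M,\theta,X)$ has the \emph{generalized Flow-Box property} at $p\in X$ if there is $\delta>0$ such that, for all $q\in X$ close to $p$ and all $0<\eta<\delta$, we have $B_\eta(q)\cap X=\{q\}$ and $B_\eta(q)$ is homeomorphic to a ball of $L_q$. The triple is \emph{geometrically quasi-transverse} if $L_q\cap T_qX=0$ for all $q\in X$, where $T_qX$ is the Zariski tangent space.
\end{definition}

The main result of \cite{BP}, Theorem 4.13 there, gives the generalized Flow-Box property for \emph{analytically quasi-transverse} triples. These are the geometrically quasi-transverse triples for which the ideal $\mathcal I$ of $X$ satisfies $\theta^2[\mathcal I]\subset\theta[\mathcal I]+\mathcal I$, and keeps doing so after every sequence of invariant blowings-up, restrictions and leaf-reductions. Geometric quasi-transversality alone is shown to suffice when $X$ is a non-singular curve, and when $X$ is a non-singular hypersurface and $\theta$ has one generator. It does not suffice for a certain surface and vector-field in $\K^4$ \cite[Theorems 1.5 and 1.11]{BP}.

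\subsection{Arbitrary sub-varieties}
An ideal is \emph{invariant} if it is stable under the derivations in $\theta$, and a sub-manifold is invariant if its ideal is. We call a map \emph{admissible} if it is a finite composition of maps of the following kinds:
\begin{itemize}
\item an embedding onto a locally closed invariant sub-manifold (for instance, onto an open set);
\item a blowing-up with closed, smooth, nowhere dense and invariant center;
\item only if $\K=\R$, a \emph{power substitution} $(z_1,\ldots,z_m)\mapsto(\pm z_1^r,z_2,\ldots,z_m)$ whose \emph{center} $\{z_1=0\}$ is invariant.
\end{itemize}
At each step the sections of $\theta$ lift uniquely to analytic vector-fields. The lifts generate an involutive sheaf, which defines invariance for the next step. For an admissible map $\sigma$ we denote the final sheaf by $\sigma^*\theta$, and the union of the pre-images of all the centers by $E_\sigma$. (Blowing up a hypersurface is an isomorphism, but it enlarges $E_\sigma$.) Outside $E_\sigma$ the map $\sigma$ is an immersion, and an injective one if $\K=\CC$.

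\begin{definition}\label{def:chart}
A \emph{chart} at $p$ is an admissible map $\sigma:\Omega\times N\to M$, where $\Omega\subset\K^k$ and $N\subset\K^n$ are polydiscs about the origin with coordinates $x$ and $y$, such that $\sigma(0)=p$ and $\sigma^*\theta$ is generated by $\partial_{x_1},\ldots,\partial_{x_k}$. It is a \emph{flow-box} if
\[
\sigma^{-1}(X)\setminus E_\sigma=\{x=0\}\setminus E_\sigma .
\]
Finitely many charts at $p$ (with varying $k$ and $n$) \emph{cover $X$ at $p$} if there are compact subsets $K_\sigma$ of their domains such that $\bigcup_\sigma\sigma(K_\sigma\setminus E_\sigma)$ contains all the points of $X$ close to $p$.
\end{definition}

Choose coordinates $z$ centered at $p$ and equations $f_1,\ldots,f_r$ of $X$. We regard $D=\sum u_i\partial_i$ as a derivation of the ring $\K\{z,u\}$ of convergent series. Our main result is the following.

\begin{theorem}\label{th:main}
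For any triple $(M,\theta,X)$ and any $p\in X$, the following are equivalent:
\begin{itemize}
\item[(i)] the generalized Flow-Box property holds at $p$;
\item[(ii)] finitely many flow-boxes cover $X$ at $p$;
\item[(iii)] the coefficients $Dz_j$ of $D$ lie in the radical (the real radical, if $\K=\R$) of the ideal $\big(f_1,\ldots,f_r,\exp(D)f_1,\ldots,\exp(D)f_r\big)\subset\K\{z,u\}$.
\end{itemize}
\end{theorem}

The main point is (i)$\Rightarrow$(ii). Condition (iii) is a more elementary reformulation which involves no blowing-up. Two natural refinements are false: the centers cannot always be chosen globally over a neighbourhood of $p$, and no condition on the ideals $\sum_{i\le j}\theta^i[\mathcal I]$ alone is equivalent to (i). See Remarks \ref{rk:global} and \ref{rk:ideals}.

Charts also measure how badly the property can fail. Define the \emph{return number}
\[
\nu_p=\inf_{U,\,\eta}\ \sup_{q\in X\cap U}\#\big(B_\eta(q)\cap X\big),
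\]
where $U$ runs over the neighbourhoods of $p$ and $\eta>0$. Given a chart $\sigma$, let $I\subset\K\{x,y\}$ be the ideal of the germs vanishing on $\sigma^{-1}(X)\setminus E_\sigma$. We call $\sigma$ \emph{finite of degree} $\mu\ge1$ if $\K\{x,y\}/I$ is a free $\K\{y\}$-module of rank $\mu$ and each plaque $\Omega\times\{y\}$ contains at most $\mu$ points of $\sigma^{-1}(X)\setminus E_\sigma$.

\begin{theorem}\label{th:mult}
Let $(M,\theta,X)$ be geometrically quasi-transverse and let $p\in X$. Then $X$ is covered at $p$ by finitely many finite charts. If $\mu$ is the largest degree in any such covering, then $\nu_p\le\mu$, and $\nu_p=\mu$ if $\K=\CC$.
\end{theorem}

\subsection{Non-singular sub-varieties}
Suppose that $X=\{w=0\}$ in local coordinates $(v,w)$. The \emph{tangency ideal} $\mathcal T_j\subset\mathcal O_X$ is generated by the $j\times j$ minors of the matrix $(\partial_iw_l)|_X$. These are the Fitting ideals of the cokernel of the map from $\theta|_X$ to the normal sheaf of $X$, so they do not depend on the choices made.

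\begin{theorem}\label{th:smooth}
Let $(M,\theta,X)$ be geometrically quasi-transverse, with $X$ non-singular. The generalized Flow-Box property holds:
\begin{itemize}
\item[(a)] at every point where all the ideals $\mathcal T_j$ are principal (possibly zero);
\item[(b)] in particular, outside an analytic subset of codimension at least two in $X$;
\item[(c)] everywhere, if $X$ is a hypersurface.
\end{itemize}
\end{theorem}

The theorem of \cite{BP} on curves is the case $\dim X=1$ of (b), and (c) removes the restriction to one generator. Say that a triple has \emph{type} $(n,c,k)$ if $X$ is connected and non-singular, of dimension $n$ and codimension $c$, and $k=\max_{q\in X}\dim L_q$. Geometric quasi-transversality forces $k\le c$.

\begin{theorem}\label{th:range}
Let $0\le k\le c$. Over either field, geometric quasi-transversality implies the generalized Flow-Box property for all triples of type $(n,c,k)$ if and only if $n\le1$, $c\le1$ or $k=0$.
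\end{theorem}

For $k<c$ the negative part also follows from the example of \cite{BP} by taking products. The new case is that of complementary dimensions, $k=c\ge2$, where $X$ is generically a full transversal and one might have expected the same answer as for hypersurfaces.

\subsection{Structure and methods of the manuscript}
Section \ref{sec:back} collects the tools, which are known in substance. The uniform coordinates on leaves are those of Street \cite{St} and Stovall--Street \cite{SS}, who build on work of Nagel--Stein--Wainger and Tao--Wright. Principalization by invariant centers is taken from \cite{Be,BP}, and the flattening ideal from Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}. Section \ref{sec:smooth} treats non-singular $X$ and contains the counterexamples. In section \ref{sec:general} we prove Theorems \ref{th:main} and \ref{th:mult} by adapting local flattening to a singular foliation, which has no space of leaves to flatten over. We blow up the invariant hull of the flattening ideal, and show that either the leaf dimension or the ideal of the intersection of $X$ with the leaf increases.

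Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk \cite{ABTW} make any generically transverse section transverse by weighted blowings-up. Their centers need not be invariant and they take strict transforms of the foliation, which changes lengths in the leaves. Their theorem therefore does not detect the generalized Flow-Box property; it applies to our complex counterexamples with $k=c$.

\subsection{Origin of the problem}
The starting point of \cite{BP} is a question of Mattei related to \cite{Ma}. Let an algebraic group $G$ act on $M$, and let $X$ be a sub-manifold with $T_q(Gq)\cap T_qX=0$ for all $q\in X$. If $q\in X$ is close to a given point, $h\in G$ is close to the identity and $hq\in X$, must $hq=q$? In \cite{BP} the analogue for Lie algebras is disproved. We show that restricting the linear group, for instance to be reductive or compact, does not help.

\begin{theorem}\label{th:group}
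For every linear algebraic group $G$ of positive dimension over $\K$, there are an action of $G$ and a sub-manifold $X$ for which this question has a negative answer.
\end{theorem}

We make no claim about the particular action which arises from the unfoldings of \cite{Ma}.

\section{Background: leaves, resolution and flattening}\label{sec:back}

\subsection{Small balls in the leaves}
Fix generators $\partial_i$ near $p$, with $[\partial_i,\partial_j]=\sum_l c_{ij}^l\partial_l$. Let $\Phi(q,u)$ be the image of $q$ under the time-one flow of $\partial_u$. The map $\Phi$ is analytic near $(p,0)$.

\begin{lemma}\label{lem:balls}
There are a neighbourhood $U$ of $p$ and $\delta>0$ such that, for all $q\in U$:
\begin{itemize}
\item[(a)] if $|u|<\delta$, then $\dim L_{\Phi(q,u)}=\dim L_q$, and $\Phi(q,u)=q$ if and only if $\partial_u(q)=0$;
\item[(b)] if $0<\eta<\delta$, then $B_\eta(q)$ is diffeomorphic to a ball of $L_q$, and each of its points equals $\Phi(q,u)$ for some $|u|<2\eta$.
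\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\K=\R$, by identifying $\CC^d$ with $\R^{2d}$. We work in coordinates, and all constants are independent of $q$ near $p$.

The curve $\gamma(s)=\Phi(q,su)$ satisfies $|\ddot\gamma|\le C|u||\dot\gamma|$. For small $u$, Gronwall's inequality gives $|\dot\gamma(s)-\dot\gamma(0)|\le\frac12|\dot\gamma(0)|$ on $[0,1]$. Hence $|\Phi(q,u)-q|\ge\frac12|\partial_u(q)|$; this is the usual lower bound for periods, cf.\ \cite{Yo}. Next, put $A_q(v)=\partial_v(q)$, and let $T(s,u)$ be the resolvent of the linear system $\dot v_l=\sum_{i,j}v_iu_jc_{ij}^l(\gamma(s))$. For a solution $v(s)$, the vector $A_{\gamma(s)}v(s)$ solves the variational equation of $\partial_u$. So the flow $\varphi^s$ of $\partial_u$ satisfies
\begin{equation}\label{eq:transport}
d\varphi^s\circ A_q=A_{\gamma(s)}\circ T(s,u).
\end{equation}
This proves (a) on a neighbourhood of $p$. We prove (b) on a smaller one.

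Fix $q$, put $W=(\ker A_q)^\perp$, and let $\phi(t)=\Phi(q,t)$ for $t\in W$. By \eqref{eq:transport} and variation of constants,
\[
\ker A_{\phi(t)}=T(1,t)W^\perp,\qquad d\phi_t=A_{\phi(t)}\circ R(t)|_W,
\]
where $R(t)=\int_0^1T(1,t)T(s,t)^{-1}ds$. The matrices $T(1,t)$ and $R(t)$ equal the identity at $t=0$, and their derivatives of each order are bounded uniformly in $q$. Thus, on a ball $\{|t|<r\}\subset W$ of uniform radius, $\R^d=R(t)W\oplus T(1,t)W^\perp$, and $\phi$ is an immersion with $d\phi_t(W)=L_{\phi(t)}$. On this ball, $\partial_u$ lifts to the vector-field $Y_u$ determined by $u-R(t)Y_u(t)\in T(1,t)W^\perp$, and $g$ lifts to the Riemannian metric
\[
G_t(h)=\operatorname{dist}\big(R(t)h,\,T(1,t)W^\perp\big)^2 .
\]
Both have uniformly bounded derivatives (for $|u|\le1$), and $Y_h(0)=h$, $G_0(h)=|h|^2$ for $h\in W$. We may assume that $\frac14|h|^2\le G_t(h)\le4|h|^2$.

We claim that $\phi$ is injective on a smaller ball of uniform radius $r'$. By the Inverse Function Theorem with uniform bounds, for $|t|,|t'|<r'$ there is $h\in W$ with $|h|\le Cr'$ such that the time-one flow of $Y_h$ takes $t$ to $t'$. If $\phi(t)=\phi(t')$, then $\Phi(\phi(t),h)=\phi(t)$, so $Y_h(t)=0$ by (a). Since $Y_h(t)=h+O(|t||h|)$, we get $h=0$ and $t=t'$.

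A curve of finite length starting at $q$ solves $\dot\gamma=\partial_{u(s)}(\gamma)$ with $\int|u|$ equal to its length. If the length is less than $r'/2$, the solution of $\dot t=Y_{u(s)}(t)$, $t(0)=0$, stays in $\{|t|<r'\}$, and by uniqueness it lifts $\gamma$. So, for $\eta<r'/2$, $B_\eta(q)$ is the image under $\phi$ of the $G$-ball of radius $\eta$ about $0$, which lies in $\{|t|<2\eta\}$. Finally, the bounds on $G$ show that its exponential map at $0$ is a diffeomorphism on a ball of uniform radius. By Gauss' Lemma, the smaller $G$-balls are diffeomorphic images of Euclidean balls.
\end{proof}

A \emph{return} is a pair $(q,u)$ such that $q\in X$, $\Phi(q,u)\in X$ and $\partial_u(q)\ne0$.

\begin{corollary}\label{cor:return}
The generalized Flow-Box property holds at $p\in X$ if and only if $\nu_p=1$, and if and only if $(p,0)$ is not a limit of returns. These conditions do not depend on the generators.
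\end{corollary}

\begin{proof}
The equivalences follow from Lemma \ref{lem:balls}, since $s\mapsto\Phi(q,su)$, $s\in[0,1]$, has length at most $|u|$. Two systems of generators define uniformly comparable norms near $p$, and hence the same $\nu_p$.
\end{proof}

\subsection{Splitting and principalization}
Let $k=\dim L_p$. By the local splitting theorem (see \cite[Theorems 1.7.17--1.7.19]{LLR}), there are coordinates $(x,y)\in\Omega\times N\subset\K^k\times\K^n$ centered at $p$ in which $\theta$ is generated by $\partial_{x_1},\ldots,\partial_{x_k}$ and by vector-fields $Z_j$ on $N$ which vanish at $0$ and generate an involutive sheaf $\theta_N$. We call these \emph{split coordinates}. They remain split, with the same $\theta_N$, when $x$ is replaced by $x-h(y)$ with $h(0)=0$.

The local flow of a vector-field preserves every coherent ideal invariant by it, because the generators of the ideal satisfy a linear differential system along the flow. In particular, in split coordinates the zero set of an invariant ideal has the form $\Omega\times E_N$.

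\begin{proposition}\label{prop:princ}
Let $\mathcal K\subset\K\{y\}$ be a non-zero $\theta_N$-invariant ideal. After shrinking $N$, there is a finite composition $\tau:N'\to N$ of blowings-up with closed, smooth, nowhere dense and invariant centers, such that the pull-back of $\mathcal K$ is locally generated by a monomial in suitable coordinates, and its zero set lies in $E_\tau$.
\end{proposition}

\begin{proof}
Take the canonical principalization of \cite[Theorem 1.10 and \S13]{BM}. It commutes with the local isomorphisms which preserve $\mathcal K$, hence with the local flows of $\theta_N$. So its centers are invariant. Compare \cite[Proposition 5.2]{Be} and \cite[Proposition 2.4]{BP}.
\end{proof}

\subsection{The flattening ideal}
We use Hironaka's division theorem in the following form (see \cite{Ga}). Give the variables positive weights, order the monomials by weight and then lexicographically, and let $\operatorname{in}(f)$ be the least exponent occurring in $f\ne0$. Given non-zero $f_1,\ldots,f_s\in\K\{z_1,\ldots,z_m\}$, every convergent series is congruent modulo $(f_1,\ldots,f_s)$ to a convergent series with no exponent in $\bigcup_i(\operatorname{in}(f_i)+\N^m)$.

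\begin{lemma}[cf.\ \cite{HLT}]\label{lem:flat}
Let $I\subset\K\{x,y\}$ be a proper ideal, where $x\in\K^k$ and $y\in\K^n$, and let $J=\{f(x,0);\ f\in I\}$. There is an ideal $\mathcal P\subset\K\{y\}$ with the following properties.
\begin{itemize}
\item[(a)] If $\tau:(\K^{n},0)\to(\K^n,0)$ is an analytic germ and the pull-back of $\mathcal P$ is generated by $e(z)\neq0$, then there are $f\in I$ and $h\in\K\{x,z\}$ such that $f(x,\tau(z))=e(z)h(x,z)$ and $h(x,0)\notin J$.
\item[(b)] If $\mathcal P=0$, then $\dim\K\{x,y\}/I=n+\dim\K\{x\}/J$ (Krull dimensions). If moreover $\dim\K\{x\}/J=0$, then $\K\{x,y\}/I$ is free over $\K\{y\}$, with a finite basis of monomials $x^\alpha$ which contains $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Give the $x_i$ weight one. By Dickson's Lemma, the set $\mathfrak N=\{\operatorname{in}(f);\ 0\ne f\in J\}$ is a finite union $\bigcup_i(\alpha_i+\N^k)$. Choose $f_i\in I$ with $\operatorname{in}(f_i(x,0))=\alpha_i$, and give the $y_j$ a weight greater than all the $|\alpha_i|$. Then $\operatorname{in}(f_i)=(\alpha_i,0)$. By division, $\K\{x,y\}=I+\mathcal A$, where $\mathcal A$ is the $\K\{y\}$-module of convergent series $\sum_{\alpha\notin\mathfrak N}r_\alpha(y)x^\alpha$. Let $\mathcal P$ be generated by the coefficients $r_\alpha$ of all the elements of $I\cap\mathcal A$.

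(a) Since $\K\{z\}$ is local, some $f\in I\cap\mathcal A$ has a coefficient whose pull-back generates $(e)$. The pull-backs of all its coefficients are divisible by $e$. So $h=f(x,\tau(z))/e(z)$ is a formal series, and it converges because completion is faithfully flat. The series $h(x,0)$ is non-zero and has no exponent in $\mathfrak N$, so it is not in $J$.

(b) Here $I\cap\mathcal A=0$, so $\K\{x,y\}/I\cong\mathcal A$ as $\K\{y\}$-modules. The quotient $\mathcal A/(y_1,\ldots,y_j)\mathcal A$ is the space of the series in $\mathcal A$ independent of $y_1,\ldots,y_j$, on which $y_{j+1}$ acts injectively. Thus $y_1,\ldots,y_n$ is a regular sequence, which gives the dimension formula. If $\dim\K\{x\}/J=0$, then $\N^k\setminus\mathfrak N$ is finite and contains $0$, and the corresponding monomials are a basis of $\mathcal A$.
\end{proof}

\section{Generalized Flow-Box property for non-singular sub-varieties}\label{sec:smooth}

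\subsection{Proof of Theorem \ref{th:smooth}}
We start with (a). Let $X=\{w=0\}$ in coordinates $(v,w)$ centered at a point $p$ where all the $\mathcal T_j$ are principal. By Corollary \ref{cor:return}, we must exclude returns near $(p,0)$. Geometric quasi-transversality says that
\begin{equation}\label{eq:rank}
\dim L_q=\operatorname{rank}\big(\partial_iw_l(q)\big)\qquad\text{for all }q\in X.
\end{equation}
If $\mathcal T_1=0$, then $\theta$ vanishes on $X$ and there are no returns. So let $\mathcal T_1=(b)$ with $b\ne0$.

\medskip\noindent
\emph{Case I: $\K=\CC$.} We argue by lexicographic induction on $(\dim M,\ell)$, where $\ell$ is the number of irreducible factors of $b$, counted with multiplicity.

Suppose first that $L_p\ne0$, and take split coordinates. As $L_p\cap T_pX=0$, the projection to $N$ embeds $X$ near $p$. After replacing $x$ by $x-h(y)$ we have $X=\{0\}\times X_N$. The triple $(N,\theta_N,X_N)$ is geometrically quasi-transverse, and its tangency ideals are among those of $X$. For the generators $\partial_{x_i},Z_j$ we have $\Phi((0,y),(u',u''))=(u',\Phi_N(y,u''))$, so a return for $X$ gives a return for $X_N$. We conclude by induction, since $\dim N<\dim M$.

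Suppose now that $L_p=0$. Then $b$ has an irreducible factor $s(v)$. By \eqref{eq:rank}, the $\partial_i$ vanish on $\{s=w=0\}$. By the Nullstellensatz, their coefficients lie in the prime ideal $(s,w)$. Consider $\sigma(v,w')=(v,s(v)w')$. The formulas
\[
\partial_i'v=(\partial_iv)\circ\sigma,\qquad
\partial_i'w'=\frac{(\partial_iw)\circ\sigma-w'\cdot(\partial_is)\circ\sigma}{s}
\]
define analytic lifts of the $\partial_i$, and $\partial_i'v$ is divisible by $s$. The lifts generate an involutive sheaf, because the bracket relations pull back on the dense set $\{s\neq0\}$. Put $X'=\{w'=0\}$. The new triple is geometrically quasi-transverse: where $s\ne0$ the map $\sigma$ is a local isomorphism, and where $s=0$ we have $\partial_i'v=0$. Its tangency ideals are $s^{-j}\mathcal T_j$, so they are principal and $\ell$ has dropped by one.

If $((v,0),u)$ is a return for $X$ near $(p,0)$, then $s(v)\ne0$. As $\{s=0\}$ is invariant by the $\partial_i'$, the lifted orbit stays in $\{s\ne0\}$, and therefore ends on $X'$. So $((v,0),u)$ is also a return for $X'$, and we conclude by induction.

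\medskip\noindent
\emph{Case II: $\K=\R$.} Some entry of the matrix $(\partial_iw_l)|_X$ generates $\mathcal T_1$, and we use it to clear its row and its column. The $j\times j$ minors of the remaining block generate $b^{-1}\mathcal T_{j+1}$, which is principal, so we can continue. The operations amount to changing the generators and replacing $w$ by $S(v)w$ with $S$ invertible. We may thus assume that the matrix is diagonal, with non-zero entries $b_1(v),\ldots,b_k(v)$, each of which divides the next.

Let $(q,u)$ be a return close to $(p,0)$. Write $\gamma(t)=\Phi(q,tu)=(v(t),w(t))$ for $t\in[0,1]$, and $\Lambda=\max|w(t)|$. We have $w(0)=w(1)=0$, and $\Lambda>0$ because $\partial_u(q)$ is not tangent to $X$. With constants independent of the return,
\begin{equation}\label{eq:w}
\dot w_i=u_ib_i(v(t))+O(|u|\Lambda)\quad(i\le k),\qquad \dot w_i=O(|u|\Lambda)\quad(i>k).
\end{equation}
We claim that, for each $i\le k$,
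\begin{equation}\label{eq:small}
\int_0^1|u_ib_i(v(t))|\,dt=O(|u|\Lambda).
\end{equation}
If $b_i(v(t))$ never vanishes, it has constant sign, and \eqref{eq:small} follows by integrating \eqref{eq:w}. Otherwise it vanishes at some $t_0$, and so do the $b_j(v(t))$ with $j\ge i$. By \eqref{eq:rank}, $\dim L_{a}<i$ at the point $a=(v(t_0),0)$. Consider the orbit $a(t)=\Phi(a,(t-t_0)u)$. By Lemma \ref{lem:balls}(a), the matrix $(\partial_jw_l)$ has rank less than $i$ at every $a(t)$. By Gronwall's inequality, $a(t)$ is within $O(\Lambda)$ of $\gamma(t)$, hence of $(v(t),0)$. So the diagonal matrix with entries $b_1(v(t)),\ldots,b_i(v(t))$ is within $O(\Lambda)$ of a singular matrix, and one of these entries is $O(\Lambda)$. Each of $b_1,\ldots,b_i$ divides $b_i$, so $b_i(v(t))=O(\Lambda)$ for all $t$. This proves \eqref{eq:small}.

Now \eqref{eq:w} and \eqref{eq:small} give $\Lambda\le\int_0^1|\dot w|=O(|u|\Lambda)$, which is impossible for small $u$. This proves (a).

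\medskip
For (b), write a non-zero $\mathcal T_j$ locally as $b\,\mathcal T'$, where the generators of $\mathcal T'$ have no common factor. The analytic set where $\mathcal T_j$ is not principal lies in the zero set of $\mathcal T'$, which has codimension at least two.

For (c), suppose that there are returns $(q_j,u_j)\to(p,0)$. Write $u_j=t_je_j$ with $|e_j|=1$, and pass to a subsequence so that $e_j\to e$. Near $(p,e)\in M\times\K^d$, the single vector-field $D=\sum u_i\partial_i$ is geometrically quasi-transverse to the hypersurface $X\times\K^d$. Its tangency matrix has only one entry, so (a) applies. But the pairs $((q_j,e_j),t_j)$ are returns for $D$ which tend to $((p,e),0)$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th:group}}\label{ssec:group}
For $\epsilon\in\{0,1,-1\}$, consider in $\K^4$
\[
\partial=x\partial_y-\epsilon y\partial_x,\qquad X=\{z=y^2,\ w=xy(y^2-x^4)\}.
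\]
The vector-field $\partial$ generates the action on $(x,y)$ of the group $H_\epsilon$ of matrices
\[
\begin{pmatrix}a&-\epsilon b\\ b&a\end{pmatrix},\qquad a^2+\epsilon b^2=1\quad(\text{with }a=1\text{ if }\epsilon=0).
\]
Here $H_0$ is the additive group, $H_{-1}$ is the multiplicative group, and $H_1=SO_2$.

At a point of $X$, the vector $\partial$ is tangent to $X$ if and only if $xy=0$ and $(x^2-\epsilon y^2)(y^2-x^4)=0$. If $y=0$, this gives $x=0$. If $x=0$, it gives $\epsilon y=0$. In both cases $\partial$ vanishes, so the triple is geometrically quasi-transverse. On the other hand, both points $(x,\pm x^2,x^4,0)$ lie in $X$, and the element of $H_\epsilon$ with
\[
a=\frac{1-\epsilon x^2}{1+\epsilon x^2},\qquad b=\frac{2x}{1+\epsilon x^2}
\]
sends $(x,-x^2)$ to $(x,x^2)$. It tends to the identity as $x\to0$. This settles the case $G=H_\epsilon$.

A linear algebraic group $G$ of positive dimension over $\K$ contains a one-dimensional unipotent subgroup or a one-dimensional torus, hence a closed subgroup $H$ isomorphic to some $H_\epsilon$. Take $M=G\times_H\K^4$, and put $X$ in the fibre $\K^4$ over the base point of $G/H$. At a point of this fibre, the vectors tangent both to the fibre and to the $G$-orbit are those tangent to the $H$-orbit. So $X$ is still quasi-transverse, and the same elements of $H$ give a counterexample. \qed

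\subsection{Proof of Theorem \ref{th:range}}
If $k=0$, and in particular if $c=0$, there are no returns. The cases $n\le1$ and $c=1$ are contained in Theorem \ref{th:smooth}. The triples in $\K^4$ of subsection \ref{ssec:group} are counterexamples of type $(2,2,1)$.

For type $(2,2,2)$ we use a ramified pull-back of Whitney's cusp map. In $\K^4$, let $\theta$ be generated by $x\partial_x$ and $x\partial_y$, whose bracket is $x\partial_y$, and let
\[
X=\{z=P(x,y),\ w=Q(x,y)\},\qquad P=2x^4-3y^2,\quad Q=y(x^4-y^2).
\]
We have
\[
P_xQ_y-P_yQ_x=8x^3(x^4-3y^2)+24x^3y^2=8x^7 .
\]
So $X$ is transverse to $L_q=\langle\partial_x,\partial_y\rangle$ where $x\ne0$, while $L_q=0$ where $x=0$. The triple is therefore geometrically quasi-transverse. The two points $(x,\pm x^2,-x^4,0)$ lie in $X$, and the flow of $x\partial_y$ joins them in time $2x$. By Corollary \ref{cor:return}, the generalized Flow-Box property fails at the origin.

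Finally, the product of a counterexample with one of the triples $(\K,0,\K)$, $(\K,0,\{0\})$, $(\K,\langle\partial_v\rangle,\{0\})$ is again a counterexample. These products add $(1,0,0)$, $(0,1,0)$ and $(0,1,1)$ to the type. Starting from $(2,2,1)$ and $(2,2,2)$, we reach all the types with $n\ge2$, $c\ge2$ and $1\le k\le c$. \qed

\section{Generalized Flow-Box property for arbitrary sub-varieties}\label{sec:general}

\subsection{Keeping track of the exceptional set}
As in \cite{BP}, the induction requires quadruples $(M,\theta,X,E)$. For us $E$ is the zero set of an arbitrary invariant coherent ideal, and we put $X^\circ=X\setminus E$. The \emph{transform} by an admissible map $\sigma:M'\to M$ is
\[
(M',\theta',X',E')=\big(M',\ \sigma^*\theta,\ \sigma^{-1}(X),\ \sigma^{-1}(E)\cup E_\sigma\big).
\]
It is again a quadruple, because pull-backs and products of invariant ideals are invariant. Flow-boxes, finite charts and coverings of $X^\circ$ at a point $p\in M$ are defined as in the introduction, with $E'$ in place of $E_\sigma$. If $p$ is not in the closure of $X^\circ$, the empty family is a covering.

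\begin{definition}
A quadruple is \emph{separated} at $p$ if $(p,0)$ is not a limit of returns $(q,u)$ with $q\in X^\circ$. It is \emph{discrete} at $p$ if, in some neighbourhood of $p$, the set $X^\circ$ contains no analytic arc $\gamma$ with $\dot\gamma(s)=\partial_{u(s)}(\gamma(s))\ne0$ for an analytic function $u(s)$.
\end{definition}

By Lemma \ref{lem:balls}, being separated means that $B_\eta(q)\cap X=\{q\}$ for some $\eta>0$ and all $q\in X^\circ$ near $p$. So this condition is independent of the generators, and it implies discreteness. A geometrically quasi-transverse triple is discrete, because the velocity of an arc in $X$ lies in the Zariski tangent space.

The flows of the lifted generators satisfy
\begin{equation}\label{eq:lift}
\sigma(\Phi'(q',u))=\Phi(\sigma(q'),u),
\end{equation}
and $\sigma$ is an immersion outside $E'$. Hence returns and arcs in $X'\setminus E'$ are mapped to returns and arcs in $X^\circ$. Consequently, \emph{if a quadruple is separated (or discrete) at $p$, then so is its transform at every point of $\sigma^{-1}(p)$.}

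\subsection{Main result}

\begin{theorem}\label{th:cover}
Let $(M,\theta,X,E)$ be a quadruple and let $p\in M$.
\begin{itemize}
\item[(A)] If it is discrete at $p$, then finitely many finite charts cover $X^\circ$ at $p$.
\item[(B)] If it is separated at $p$, then finitely many flow-boxes cover $X^\circ$ at $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix one of the two assertions. Call a point of a quadruple \emph{bad} if the hypothesis holds there and the conclusion does not. Assume that bad points exist, and let $m$ be the least dimension of $M$ for which this happens. A bad point lies in the closure of $X^\circ$, so $E$ is nowhere dense near it.

\medskip\noindent
\textbf{Claim 1:} \emph{Let $p$ be bad, with $\dim M=m$. For any finite composition $\sigma$ of invariant blowings-up over a neighbourhood of $p$, the transform has a bad point in $\sigma^{-1}(p)$. If $\K=\R$ and $\{z_1=0\}$ is invariant in coordinates centered at $p$, then the origin is bad after one of the two substitutions $z_1\mapsto\pm z_1^r$.}

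\smallskip
It is enough to treat one blowing-up, with center $C\ni p$. Suppose that no point of $\sigma^{-1}(p)$ is bad. The hypothesis holds at each of them, so each has a neighbourhood in which $X'\setminus E'$ is covered by finitely many charts of the required kind. As $\sigma$ is proper, finitely many of these neighbourhoods cover $\sigma^{-1}(U)$ for some neighbourhood $U$ of $p$. Composing the corresponding charts with $\sigma$, we cover $(X^\circ\cap U)\setminus C$. The inclusion of $C$ is admissible and $\dim C<m$, so $X^\circ\cap C$ is also covered at $p$. Thus $p$ is not bad, a contradiction. The same argument applies to the two power substitutions, because the images of neighbourhoods of the origin under them together contain a neighbourhood of $p$. This proves Claim 1.

\medskip
Among the bad points with $\dim M=m$, consider those for which $k=\dim L_p$ is largest, and put $n=m-k$. To such a point and a choice of split coordinates, attach the ideal $I\subset\K\{x,y\}$ of all the germs vanishing on $X^\circ$, and the ideal
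\[
J=\{f(x,0);\ f\in I\}\subset\K\{x_1,\ldots,x_k\}.
\]
Since $\K\{x\}$ is Noetherian, we can choose the quadruple, the point and the coordinates so that $J$ is maximal among the ideals obtained in this way. The ideal $I$ is proper. Let $\mathcal P\subset\K\{y\}$ be given by Lemma \ref{lem:flat}.

\medskip\noindent
\textbf{Claim 2:} $\mathcal P=0$.

\smallskip
Suppose not. Let $\mathcal K$ be the ideal generated by all the $Z_{j_1}\cdots Z_{j_l}f$, with $f\in\mathcal P$ and $l\ge0$. It is non-zero and $\theta_N$-invariant. Let $\tau:N'\to N$ be given by Proposition \ref{prop:princ}. Then $\sigma=\mathrm{id}\times\tau$ is a composition of $\theta$-invariant blowings-up, and Claim 1 gives a bad point $p'=(0,a)$ over $p$. The sheaf $\sigma^*\theta$ is generated by the $\partial_{x_i}$ and the lifts $Z_j'$ of the $Z_j$. By the maximality of $k$, all the $Z_j'$ vanish at $a$. So, if $z$ are coordinates on $N'$ centered at $a$, then $(x,z)$ are split coordinates at $p'$. Let $I'$ and $J'$ be the corresponding ideals.

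Let $e\ne0$ generate the pull-back of $\mathcal K$ at $a$, and let $\mathfrak m$ be the maximal ideal of $\K\{z\}$. The ideal $(e)$ is invariant by the $Z_j'$. So is $\mathfrak m$, because $Z_j'(a)=0$, and hence so is $e\mathfrak m$. If the pull-back of $\mathcal P$ were contained in $e\mathfrak m$, the pull-back of $\mathcal K$ would be too, which is absurd. Therefore $e$ also generates the pull-back of $\mathcal P$.

By Lemma \ref{lem:flat}(a), there is $f\in I$ such that $f\circ\sigma=eh$ and $h(x,0)\notin J$. The pull-back of $I$ vanishes on $X'\setminus E'$, so $J\subset J'$. Since $e$ has no zeros outside $E'$, we also have $h\in I'$. Thus $J'$ strictly contains $J$, contrary to the choice of $J$. This proves Claim 2.

\medskip\noindent
\textbf{Claim 3:} \emph{All the $Z_j$ are zero and, after shrinking, the inclusion $\Omega\times N\to M$ is a finite chart.}

\smallskip
The ideal $I$ is the full ideal of the germ $V(I)$, we have $V(I)\setminus E=X^\circ$ near $p$, and no irreducible component of $V(I)$ lies in $E$. By the dimension theory of real and complex analytic germs \cite[Chapters III and V]{Na} and Lemma \ref{lem:flat}(b), the set $X^\circ$ contains, arbitrarily near $p$, a sub-manifold $S$ of dimension
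\[
\dim\K\{x,y\}/I=n+\dim\K\{x\}/J .
\]
Shrink $S$ so that its projection to $N$ has constant rank. Under either hypothesis the quadruple is discrete at $p$, so the fibres of this projection contain no arcs, and it is an immersion. Hence $\dim\K\{x\}/J=0$, and $S$ contains a graph $x=h(y)$ over a non-empty open subset of $N$. If some $Z_j$ were non-zero, it would have a non-constant integral curve $y(s)$ in this open set. The arc $(h(y(s)),y(s))$ would then contradict discreteness. So $\theta$ is generated by the $\partial_{x_i}$.

By Lemma \ref{lem:flat}(b), $\K\{x,y\}/I$ has a basis over $\K\{y\}$ of $\mu$ monomials $x^\alpha$, one of which is $1$. The finitely many relations expressing the $x_ix^\alpha$ in this basis hold on $X^\circ$ once $\Omega$ and $N$ are small. The polynomial functions on $X^\circ\cap(\Omega\times\{y\})$ then form a space of dimension at most $\mu$, so this set has at most $\mu$ points. This proves Claim 3.

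\medskip
For assertion (A), Claim 3 contradicts the badness of $p$, and the proof is complete. For assertion (B), note that two points of $X^\circ$ in one plaque give a return. So, near $p$, each plaque contains at most one point of $X^\circ$.

\medskip\noindent
\emph{Case I: $\K=\CC$.} The ideal $I$ is radical, so $V(I)$ is a $\mu$-sheeted branched covering of $(N,0)$. Since $E=\Omega\times E_N$ is nowhere dense, $\mu=1$. Thus $I=(x-h(y))$ for an analytic map $h$. Replacing $x$ by $x-h(y)$, we obtain a flow-box which covers $X^\circ$ at $p$, a contradiction.

\medskip\noindent
\emph{Case II: $\K=\R$.} Now some sheets may be imaginary, and we separate them by Jung's method. Let $P_i\in\R\{y\}[T]$ be the monic square-free part of the characteristic polynomial of multiplication by $x_i$ on $\R\{x,y\}/I$. As $I$ is radical, $P_i(x_i,y)\in I$. As $x_i$ is nilpotent modulo $J$, the polynomial $P_i(T,0)$ is a power of $T$. The product $\Delta(y)$ of the discriminants of the $P_i$ is non-zero.

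Since $\theta_N=0$, every sub-manifold $\Omega\times C$ is invariant. By Proposition \ref{prop:princ} and Claim 1, we can pass to a bad point where $\Delta$ is a unit times a monomial in coordinates $z_1,\ldots,z_n$. By Claim 1 again, the origin is still bad after substitutions $z_j\mapsto\pm z_j^{\mu!}$, $j=1,\ldots,n$, with suitable signs. Over the complement of the coordinate hyperplanes in a small complex polydisc, the roots of $P_i$ form a covering of degree at most $\mu$, and the substitutions make this covering trivial. The roots are bounded, so they extend to holomorphic functions of $z$, which vanish at $0$. Denote the new quadruple by primes. Taking real parts of the roots, we see that near the origin $X'\setminus E'$ lies in the union of finitely many distinct real analytic graphs $x=h_\beta(z)$, with $h_\beta(0)=0$.

The new quadruple is separated at the origin and $E'=\Omega\times E_N'$ is nowhere dense. So at most one of these germs of graphs is contained in $X'$. For each graph not contained in $X'$, choose an equation $f$ of $X'$ such that $g_\beta(z)=f(h_\beta(z),z)$ is not identically zero. Apply Proposition \ref{prop:princ} to the product of these $g_\beta$, and use Claim 1 to find a bad point of the transform $(M'',\theta'',X'',E'')$. The zeros of the $g_\beta$ now lie in $E''$. Near this point, therefore, $X''\setminus E''$ is either empty or the complement of $E''$ in one analytic graph through the point. It is covered by the empty family or by a single flow-box, a contradiction.
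\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mult}]
The covering exists by Theorem \ref{th:cover}(A), with $E=\emptyset$. Let $\nu\le\nu_p$ be a positive integer. By Lemma \ref{lem:balls}, there are $q_j\to p$ in $X$ and $u_{j,1},\ldots,u_{j,\nu}\to0$ such that, for each $j$, the points $\Phi(q_j,u_{j,l})$ are distinct and lie in $X$. After passing to a subsequence, $q_j=\sigma(q_j')$ for one chart $\sigma$ and a sequence $q_j'\in K_\sigma\setminus E_\sigma$ which converges in $K_\sigma$. For large $j$, the points $\Phi'(q_j',u_{j,l})$ are defined and lie in one plaque, outside the invariant set $E_\sigma$. By \eqref{eq:lift}, they are distinct and lie in $\sigma^{-1}(X)$. Hence $\nu\le\mu$.

Let now $\K=\CC$, and let $\sigma$ be a finite chart of degree $\mu$. Its germ $V(I)$ is a $\mu$-sheeted branched covering of $(N,0)$, and $E_\sigma$ is a nowhere dense union of plaques. So there is a sequence of plaques, each containing $\mu$ distinct points of $\sigma^{-1}(X)\setminus E_\sigma$, and all these points tend to the origin. The images of the $\mu$ points are distinct, because $\sigma$ is injective outside $E_\sigma$. The $\partial_{x_i}$ are analytic combinations of the lifted generators, so the images of the segments which join these points have $g$-length tending to zero. Hence $\nu_p\ge\mu$.
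\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Corollary \ref{cor:return} and Theorem \ref{th:cover}(B) give (i)$\Rightarrow$(ii). In a flow-box, each plaque contains at most one point of $\sigma^{-1}(X)\setminus E_\sigma$. The upper bound for $\nu_p$ in the previous proof uses only this count, so (ii) implies $\nu_p=1$, and hence (i).

Finally, $\exp(D)f=f\circ\Phi$. So the ideal in (iii) defines the germ at $(p,0)$ of the set $\{(q,u);\ q\in X,\ \Phi(q,u)\in X\}$. By Corollary \ref{cor:return}, (i) says that the $Dz_j$ vanish on this germ. A series vanishes on the zero germ of an ideal if and only if it lies in the radical, for $\K=\CC$ (R\"uckert), or in the real radical, for $\K=\R$ (Risler \cite{Ri}). Thus (i) and (iii) are equivalent.
\end{proof}

\subsection{Remarks on the form of the criterion}

\begin{remark}[Local centers are needed]\label{rk:global}
On $\CC^3$ let $\partial=\sum\lambda_jx_j\partial_{x_j}$, where the $\lambda_j$ are purely imaginary and linearly independent over $\mathbb Q$. Let $X$ be the germ of the curve
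\[
\gamma(t)=t^2\big(e^{\lambda_1t},\ e^{\lambda_2t},\ (1+t^3)e^{\lambda_3t}\big).
\]
The logarithmic derivatives of the three components are $2/t+O(1)$, so the triple is geometrically quasi-transverse. Suppose that $\Phi(\gamma(t),u)=\gamma(t')$ with $t\neq0$ and $t,t',u$ small. The quotient $x_2/x_1$ gives $t'=t+u$. Then $t'^2=t^2$ and $t'^3=t^3$, so $u=0$. Thus the generalized Flow-Box property holds.

Consider any finite sequence of blowings-up with closed, smooth, nowhere dense and invariant centers over a polydisc about the origin. The real flow of $\partial$ is dense in the compact torus $(S^1)^3$. By induction, the centers are invariant by this torus, and each manifold of the sequence is covered by coordinate systems of Laurent monomials $x^\alpha$, in which the next center is locally a coordinate subspace. Let $\tilde\gamma$ and $\tilde\partial$ be the final lifts. In such coordinates near $\tilde\gamma(0)$, the components of $\tilde\gamma$ are
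\[
t^{2(\alpha_1+\alpha_2+\alpha_3)}\,e^{\langle\lambda,\alpha\rangle t}\,(1+t^3)^{\alpha_3},\qquad \alpha_1+\alpha_2+\alpha_3\ge0 .
\]
Hence $\tilde\gamma'(0)=\tilde\partial(\tilde\gamma(0))$. So $\tilde\partial$ either vanishes at $\tilde\gamma(0)$ or is tangent there to the strict transform of $X$. No such sequence makes $X$ transverse.
\end{remark}

\begin{remark}[The ideals of derivatives do not decide the property]\label{rk:ideals}
In $\K^5$, let $X$ have ideal $\mathcal I=(z,w,v)$. For $\lambda\in\{0,1\}$ and $l\ge1$, let $\theta$ be generated by
\[
x\big(\partial_y+2y\,\partial_z+(3y^2-x^4)\,\partial_w+\lambda y^{2l}\,\partial_v\big).
\]
For both values of $\lambda$, the ideal $\sum_{0\le i\le j}\theta^i[\mathcal I]$ equals $\mathcal I+(xy,x^5)$ if $j=1$, and $\mathcal I+(xy,x^2)$ if $j\ge2$. So both triples are geometrically quasi-transverse, and neither is analytically quasi-transverse. For $x\ne0$, an orbit joins the points $(x,y)$ and $(x,y')$ of $X$ if and only if
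\[
y'^2=y^2,\qquad y'^3-x^4y'=y^3-x^4y,\qquad \lambda y'^{\,2l+1}=\lambda y^{2l+1}.
\]
If $\lambda=1$, this forces $y'=y$, and the generalized Flow-Box property holds. If $\lambda=0$, the points $(x,\pm x^2)$ are joined in time $2x$, and it fails. In particular, analytic quasi-transversality is not necessary for the property, even for a non-singular $X$ and a single vector-field.
\end{remark}

\end{document}
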